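\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\K}{\mathbf K}
\newcommand{\kk}{\mathbf k}
\newcommand{\rr}{\mathbf r}
\newcommand{\mm}{\mathsf m}
\newcommand{\dd}{\mathsf d}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Spatio-temporal spectrum of interfacial Faraday waves:\\
Existence and scaling of every mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the spatio-temporal Fourier spectrum of Faraday waves between two
liquids from the Navier--Stokes equations, at arbitrary viscosities and
depths. We prove that every wave number has a subharmonic threshold and that,
resonant parameters apart, lines, squares and hexagons bifurcate from it as
exact solutions. Each Fourier component is either identically zero or bounded
by an explicit power of the amplitude. The high temporal harmonics of every
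spatial mode obey a limit law whose constant is a coefficient of the inviscid
Rayleigh--Taylor expansion. For almost all density ratios and depths none of
these constants vanishes, so the powers are attained for all spatial modes at
once. In particular, hexagons contain a harmonic oscillation at the critical
wave number already at second order. The permanent deformation of the
interface is also shown to be generically nonzero.
\end{abstract}

\maketitle

\section*{1. Introduction}

Standing waves on a vertically shaken liquid have been studied since
Faraday \cite{Faraday}, but their Fourier spectrum became accessible only much
later. Kityk, Embs, Mekhonoshin and Wagner \cite{Kityk} measured it at the
interface of two index matched liquids. For the first few spatial modes they
found quadratic growth with the fundamental amplitude and a time independent
deformation. They also found that hexagons, unlike squares, oscillate with the
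driving frequency at the critical wave number. They regarded this as a
violation of the resonance conditions of weakly nonlinear theory.

The linear problem was solved numerically by Kumar and Tuckerman \cite{KT}, and
was later treated with memory integrals \cite{BF,Mueller} and continued
fractions \cite{Yudovich}. Formal expansions for a single viscous liquid reach
third order \cite{CV,SG}. P\'erinet, Juric and Tuckerman \cite{PJT} reproduced
the measured spectra by direct simulation. These results concern finitely many
modes or particular parameter values. On the rigorous side, Altizio
\textit{et al.} \cite{ATWY} proved nonlinear stability of a flat free surface
in a range of weak driving. Time periodic two-phase flows have been constructed
for small forces \cite{EKS}, and steady viscous roll waves by bifurcation
\cite{AW}. We know of no existence proof for viscous Faraday waves, and of no
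result that determines which of the infinitely many modes are actually excited.

Here we supply both. The main difficulty is to show that a coefficient of
arbitrary order is not zero, since it cannot be computed in closed form. We
overcome it by following each spatial mode to high temporal harmonics, where
viscosity and surface tension drop out. Several tools are borrowed: the
recursion and Hill's determinant \cite{KT}, the flattening of the interface
\cite{Beale}, symmetric bifurcation theory \cite{GSS} with the time shift of
subharmonic patterns \cite{SS}, and boundary layer estimates of conormal type
\cite{MR}. The low orders of the Rayleigh--Taylor expansion are classical
\cite{JC}, and a connection between the two instabilities was discussed at the
linear level in \cite{SKumar}.

\section*{2. Hydrodynamic setup}

Liquid 1 fills $-d_1<z<h(\rr,t)$ and liquid 2 fills $h<z<d_2$. The densities
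are $\rho_1>\rho_2>0$, the viscosities are $\eta_1,\eta_2>0$, and the
interfacial tension is $\sigma>0$. The effective gravity is $g-a\cos\Omega t$
with $g>0$. The velocity $u$ is solenoidal, continuous and zero on both plates,
and $h$ has zero mean. Put
\[
\Delta\rho=\rho_1-\rho_2,\quad b=\tfrac12 a\Delta\rho,\quad
c_K=g\Delta\rho+\sigma K^2,\quad
M_K=\frac{\rho_1\coth Kd_1+\rho_2\coth Kd_2}{K}.
\]
Let $\mathbf n=(-\nabla h,1)$ and let $E$ be the rate of strain. The equations
of motion are $\partial_th=u\cdot\mathbf n$ and
\begin{multline}\label{NS}
\int\big[\rho(\partial_tu+u\cdot\nabla u)\cdot\Phi+2\eta E(u):E(\Phi)\big]dV\\
+\int\Big[(g\Delta\rho-2b\cos\Omega t)h
-\sigma\nabla\cdot\frac{\nabla h}{\sqrt{1+|\nabla h|^2}}\Big]
\Phi\cdot\mathbf n\,d\rr=0
\end{multline}
for all periodic solenoidal $\Phi$ that vanish on the plates. This weak form
contains the stress conditions at the interface.

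Lines, squares and hexagons are built on a \textit{star} of 2, 4 or 6 equally
spaced vectors $\kk_j$ of length $k$. We write
\[
h=\sum_{\K,l}h_{\K,l}\,e^{i(\K\cdot\rr+l\Omega t/2)},
\]
where $\K$ runs over the lattice generated by the star and $K=|\K|$. Odd $l$
are subharmonic, even $l$ are harmonic, and $l=0$ is the permanent deformation.
Let $|\K|_*$ be the least number of star vectors with sum $\K$. For $\K\neq0$
define
\begin{equation}\label{N}
N(\K,l)=\begin{cases}
|\K|_* & l\equiv|\K|_* \pmod 2,\\
|\K|_*+1 & \text{otherwise, for hexagons},\\
\infty & \text{otherwise, for lines and squares}.
\end{cases}
\end{equation}

A wave number is subharmonically (harmonically) \textit{neutral} if the
linearized equations have a nonzero solution containing only odd (even) $l$.
A subharmonic neutral point is a \textit{crossing} if the function $|G_1|-1$ of
Sec.~3 changes sign there as $a$ varies. Its neutral mode is
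$\zeta(t)=\sum\zeta_le^{il\Omega t/2}$ with $|\zeta_1|=1$, and $S^n_l$ denotes
the $l$th Fourier coefficient of $\zeta(t)^n$.

We also need the Rayleigh--Taylor problem. This is Eq.~(\ref{NS}) with
$\eta=\sigma=0$ and with $g\Delta\rho-2b\cos\Omega t$ replaced by $-M_k$. It
has a formal potential solution
\begin{equation}\label{RT}
h=\sum_{n\ge1}e^{n\tau}\sum_\K Q^{(n)}_\K e^{i\K\cdot\rr},\qquad
Q^{(1)}_{\kk_j}=1,
\end{equation}
where $\tau$ is its time. In units of $k$, the $Q^{(n)}_\K$ depend only on
$\rho_2/\rho_1$, $kd_1$ and $kd_2$.

Finally, a \textit{segment} is a set of pairs $(g,\sigma)$ with $c_k$ fixed,
all other parameters being fixed too. The linear problem at wave number $k$
does not change along a segment.

\medskip\noindent\textbf{Theorem.} \textit{Fix the liquids, the depths,
$\Omega$, $k$ and one of the three patterns.}

\textit{(a) The wave number $k$ is subharmonically neutral at finitely many
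accelerations, at least one of which is a crossing. At none of them is $k$
harmonically neutral.}

\textit{(b) Let $a_0$ be a crossing at which no lattice vector longer than $k$
is neutral. This excludes at most countably many points of each segment. For
every small $A>0$ there is a solution of Eq.~(\ref{NS}), smooth in each liquid,
with the symmetry of the pattern and period $4\pi/\Omega$, at an acceleration
$a(A)\to a_0$. As $A\to0$,}
\begin{equation}\label{scal}
h_{\K,l}=A^{N(\K,l)}\big(C_{\K,l}+o(1)\big),\qquad C_{\kk_j,l}=\zeta_l\ne0
\ \ (l\text{ odd}),
\end{equation}
\textit{and $h_{\K,l}=0$ exactly if $N=\infty$.}

\textit{(c) As $l\to+\infty$ with fixed parity and $N=N(\K,l)<\infty$,}
\begin{equation}\label{law}
C_{\K,l}/S^N_l\longrightarrow Q^{(N)}_\K .
\end{equation}
\textit{Outside a set of measure zero of $(\rho_2/\rho_1,kd_1,kd_2)$, all these
limits are nonzero. Then, for every $\K\ne0$ and each allowed parity, the
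exponent (\ref{N}) is attained at all sufficiently large $l$.}

\textit{(d) If $|\K|_*=2$ and $Q^{(2)}_\K\ne0$, the permanent deformation
$C_{\K,0}$ is nonzero at all but countably many points of the segment.}
\medskip

The nonresonance condition in (b) holds by definition at an onset where $k$ is
the only neutral wave number. From now on we use units with $k=1$ and
$\Omega=2$, and write $M=M_1$ outside Sec.~3. The symbol $\|\cdot\|$ is the
$L^2$ norm in $z$, a prime on a field is $\partial_z$, and $C,c_0$ are positive
constants.

\section*{3. The linear regime}

\subsection{The dispersion function}

Fix $\K\ne0$ and abbreviate $c=c_K$, $M=M_K$ in this section. Let $V_\K$ be the
space of solenoidal fields $v(z)e^{i\K\cdot\rr}$ with $v\in H^1_0(-d_1,d_2)$,
and let $V^0$ be the subspace with $v_3(0)=0$. Put
\[
\mm(v,\varphi)=\int\rho\,v\cdot\bar\varphi\,dz,\qquad
\dd(v,\varphi)=\int2\eta\,E(v):\overline{E(\varphi)}\,dz ,
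\]
and write $\mm[v]$, $\dd[v]$ for the quadratic forms. By Korn's identity,
$\dd[v]$ is comparable to $\|v'\|^2+K^2\|v\|^2$, uniformly in $\K$.

Let $W_s\in V_\K$ have vertical component 1 at $z=0$ and satisfy
$s\mm(W_s,\cdot)+\dd(W_s,\cdot)=0$ on $V^0$. Then
$s\mm(W_s,\varphi)+\dd(W_s,\varphi)=Z(s)\bar\varphi_3(0)$ on $V_\K$ for some
number $Z(s)$. The dispersion function is $D(s)=c+sZ(s)$.

Let $\xi_j$ be an $\mm$-orthonormal eigenbasis of $\dd$ on $V^0$. Its
eigenvalues satisfy $\kappa_j\ge c_0j^2$ by the minimax principle. With
$\alpha_j=\mm(W_0,\xi_j)$ we have
$W_s=W_0-\sum s\alpha_j\xi_j/(s+\kappa_j)$. The limit $W_\infty$ is
$\mm$-orthogonal to $V^0$, so it is the potential flow and $\mm[W_\infty]=M$.
Testing with $W_0$ gives
\begin{equation}\label{D}
D(s)=c+\beta s+Ms^2+s^2f(s),\qquad f(s)=\sum_j\frac{\gamma_j}{s+\kappa_j},
\end{equation}
where $\beta=\dd[W_0]>0$ and $\gamma_j=\kappa_j|\alpha_j|^2$. We merge equal
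$\kappa_j$ and omit vanishing $\gamma_j$.

For real $s>0$, $\beta+sf(s)$ is the minimum of $s\mm[v-W_\infty]+\dd[v]$ over
$v_3(0)=1$. Smoothing $W_\infty$ over layers of thickness $s^{-1/2}$ bounds this
minimum by $Cs^{1/2}$ for large $s$. Conversely, $y=v-W_\infty$ has a fixed
nonzero value at the lower plate. The inequality
$|y(-d_1)|^2\le C\|y\|\|y\|_{H^1}$ in the lower layer therefore bounds the
minimum below by $c_0s^{1/2}$. Thus $f(s)$ is comparable to $s^{-1/2}$.

By convexity, $-f'(s)\ge[f(s)-f(Ls)]/(Ls)\ge c_0s^{-3/2}$ for a large fixed $L$.
Also $\im D(i\nu)=\beta\nu+\sum\gamma_j\nu^3/(\nu^2+\kappa_j^2)
\ge\beta\nu-\nu^3f'(\nu)$ for $\nu>0$. Hence, for large $|s|$ and for $\nu\ge1$,
\begin{equation}\label{Dest}
D(s)=Ms^2+O(|s|^{3/2})\quad(|\arg s|\le 3\pi/4),\qquad
\im D(i\nu)\ge c_0\nu^{3/2}.
\end{equation}

Write $D_l=D(il)$. The linearized equations with a force $F_l$ are
\begin{equation}\label{mode}
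il\,\mm(v_l,\varphi)+\dd(v_l,\varphi)
+\big[ch_l-b(h_{l-2}+h_{l+2})\big]\bar\varphi_3(0)=F_l(\varphi),\qquad
v_{l,3}(0)=ilh_l .
\end{equation}
The field $v_l-ilh_lW_{il}\in V^0$ is determined by $F_l$ through the
Lax--Milgram lemma. Testing with $W_{-il}$ leaves the recursion of \cite{KT},
\begin{equation}\label{rec}
D_lh_l-b(h_{l-2}+h_{l+2})=f_l,\qquad f_l=F_l(W_{-il}).
\end{equation}
For $l\ge1$ define the continued fraction $G_l=b/(D_l-bG_{l+2})$. It converges
by contraction for large $l$, where $G_l=(b/D_l)(1+O(l^{-4}))$. Since
$\im D_l>0$, downward induction shows that every $G_l$ is finite, nonzero and
analytic in $b>0$ and $c$, with
\begin{equation}\label{G}
\im G_l<0,\qquad |G_l|\le b/\im D_l .
\end{equation}
The difference $y_l=h_l-G_lh_{l-2}$ obeys $y_l=G_l(f_l/b+y_{l+2})$. Bounded
solutions of Eq.~(\ref{rec}) therefore satisfy
\begin{equation}\label{sol}
h_l=G_lh_{l-2}+\frac1b\sum_{j\ge0}G_lG_{l+2}\cdots G_{l+2j}\,f_{l+2j},
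\qquad l\ge1 .
\end{equation}
The conjugate relation holds for negative $l$. Consequently subharmonic
neutrality means $|G_1|=1$, and harmonic neutrality means $c=2b\,\re G_2$. In
the subharmonic case $\zeta_1^2=G_1$ and $\zeta_l=G_3G_5\cdots G_l\,\zeta_1\ne0$.

\subsection{Existence of a threshold}

We show that, as $b\to\infty$,
\begin{equation}\label{large}
|G_1|^2=1+\frac{\pi}{2b}\sum_j\frac{\gamma_j\kappa_j^2}{\cosh(\pi\kappa_j/2)}
+O(b^{-2}).
\end{equation}
The sum is positive, and $G_1\to0$ as $b\to0$. The analytic function
$|G_1|^2-1$ then has finitely many zeros and changes sign, which is the first
claim of (a).

Let $\nabla$ denote the forward difference in this subsection. Say that a
sequence $x_n$, $n\ge0$, has order $r$ if $\nabla^jx_n=O((1+n)^{r-j})$ for all
$j$. Then $y_n+y_{n+1}=x_n$ has a solution of order $r$, namely
\begin{equation}\label{Euler}
y_n=\tfrac12\sum_{j<J}(-\tfrac12)^j\nabla^jx_n
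+(-\tfrac12)^J\sum_{i\ge0}(-1)^i\nabla^Jx_{n+i},\qquad J>r+1 .
\end{equation}
By Eq.~(\ref{Dest}) and Cauchy's estimates, $x_n=D_{2n+1}$ has order 2.

The numbers $g_n=G_{2n+1}$ solve $1/g_n+g_{n+1}=x_n/b$. Insert
$\hat g_n=-i+\sum_{p=1}^{24}U^{(p)}_nb^{-p}$ in this equation. At first order
$U^{(1)}_n+U^{(1)}_{n+1}=x_n$. At order $p$ the same left side equals a
polynomial in the earlier coefficients. Equation~(\ref{Euler}) thus gives
$U^{(p)}$ of order $2p$. For $n\le n_0=\lfloor b^{9/20}\rfloor$ we have
$n^2/b\le b^{-1/10}$. So $\hat g_n$ is close to $-i$ and has residual
$O(b^{-5/2})$.

The maps $g\mapsto1/(x_n/b-g)$ do not increase hyperbolic distance in the lower
half plane. The exact backward orbit $\tilde g_n$ starting at $\hat g_{n_0}$
therefore stays within $O(n_0b^{-5/2})=O(b^{-2})$ of $\hat g_n$.

Now consider $|g_n-\tilde g_n|/(\im g_n\,\im\tilde g_n)^{1/2}$. At $n=n_0$ it is
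bounded by a power of $b$. This follows from Eq.~(\ref{G}) and
$|\im g_n|\ge b^{-1}\im x_n\,|x_n/b-g_{n+1}|^{-2}$. Inversion leaves the
quantity invariant and $|\im\tilde g_n|\le2$. Each backward step therefore
multiplies it by at most $(1+\im x_n/2b)^{-1/2}$. By Eq.~(\ref{Dest}), the
product of these factors is at most
$\exp(-c_0n_0^{5/2}/b)\le\exp(-c_0b^{1/8}/2)$. Hence
$G_1=-i+U^{(1)}_0/b+O(b^{-2})$.

It remains to evaluate $\im U_0^{(1)}$. With $\nu=2n+1$, the $j$th term of
$\im x_n$ is $\gamma_j\nu-\gamma_j\kappa_j^2\nu/(\nu^2+\kappa_j^2)$. Terms
linear in $\nu$ contribute nothing to $y_0$ in Eq.~(\ref{Euler}). The others
contribute their alternating sum, and
\[
\sum_{n\ge0}(-1)^n\frac{\nu}{\nu^2+\kappa^2}=\frac{\pi}{4\cosh(\pi\kappa/2)} .
\]
The partial sums over $j$ have order 2 uniformly, so we may sum termwise. This
proves Eq.~(\ref{large}).

\subsection{Absence of resonances}

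Let $\Delta(s)$ be Hill's determinant, that is, the Fredholm determinant on
$\ell^2(\mathbb Z)$ of
\[
y_n\mapsto y_n-b\,(y_{n-1}+y_{n+1})/D(s+2in).
\]
Harmonic neutrality means $\Delta(0)=0$, and subharmonic neutrality means
$\Delta(i)=0$. With $p_j=e^{-\pi\kappa_j}$ we claim
\begin{equation}\label{Hill}
|\Delta(0)|+|\Delta(i)|\ge\tfrac14\prod_j(1-p_j)>0 .
\end{equation}

First truncate $f$ to $J$ terms. Then $D$ has $J+2$ zeros $s_i$. They lie in
$\re s<0$, because $\re(D/s)>0$ elsewhere. Its residues $\gamma_j\kappa_j^2$
are positive, so there is a real zero between any two consecutive poles. Put
$\mu=e^{\pi s}$ and
\[
H_0(\mu)=\frac{\prod_i(\mu-e^{\pi s_i})}{\mu\prod_j(\mu-p_j)},\qquad
H=H_0\Delta .
\]
The function $\Delta$ has period $2i$ and tends to 1 as $\re s\to\pm\infty$. It
is affine in each row, so its poles are cancelled by the zeros of $H_0$. Thus
\[
H=\mu+\text{const}+\frac{r_0}{\mu}+\sum_j\frac{r_j}{\mu-p_j},\qquad
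r_0=\frac{\prod e^{\pi s_i}}{\prod p_j}>0 .
\]
The residue of $H_0$ at $p_j$ has the same sign as that of $D$ at $-\kappa_j$.
At $s=-\kappa_j$ the row $n=0$ is a unit row, so $\Delta$ is the product of two
conjugate half-line determinants. Hence $r_j\ge0$. Here we assumed that no
$s_i$ equals $-\kappa_j+2in$ with $n\neq0$. The inequality below extends to that
case by continuity in $\Omega$.

It follows that
\[
H(1)-H(-1)=2+2r_0+\sum_j\frac{2r_j}{1-p_j^2}\ge2 .
\]
All but three zeros interlace with the poles, so
$|H_0(\pm1)|\le8/\prod(1-p_j)$. This gives Eq.~(\ref{Hill}) for the truncation.
For $\nu\neq0$ we have $|D(i\nu)|\ge\max(\beta|\nu|,M\nu^2-c)$ uniformly in $J$.
The operators therefore converge in trace norm as $J\to\infty$. This proves
Eq.~(\ref{Hill}) and completes (a).

Along a segment the neutral values of $b$ for $K=1$ are fixed. For $K>1$, only
$c_K=c_1+\sigma(K^2-1)$ varies. As $c_K\to\infty$, Eq.~(\ref{G}) gives
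$G_1\to0$ and $c_K-2b\,\re G_2\to\infty$. Neither neutrality condition holds
identically, so by analyticity each holds at isolated values of $\sigma$ only.
This proves the countability statement in (b).

\section*{4. The nonlinear surface state}

\subsection{Construction of the patterns}

Choose $\chi\in C_c^\infty(-d_1,d_2)$ with $\chi(0)=1$, and extend $h$ by
$\theta_{\K,l}(z)=h_{\K,l}\chi(Kz)$. For small $h$ the map
$X=(\rr,z+\theta)$ sends the flat layers onto the liquids. Put
\[
J=1+\theta',\qquad P=J^{-1}\nabla X,\qquad u\circ X=Pv,\qquad \Phi\circ X=P\varphi .
\]
Then $v$ and $\varphi$ are solenoidal, and the kinematic condition becomes
linear: $\partial_th=v_3|_{z=0}$. The volume integrand of Eq.~(\ref{NS}) becomes
\begin{equation}\label{flat}
\rho\big[J\partial_t+v_\parallel\cdot\nabla_\parallel
+(v_3-\partial_t\theta)\partial_z\big](Pv)\cdot P\varphi
+2\eta J\tilde E(Pv):\tilde E(P\varphi).
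\end{equation}
Here $\parallel$ marks horizontal components, and $\tilde E$ is formed with the
derivatives $\partial_i-J^{-1}(\partial_i\theta)\partial_z$. In the surface term
$\Phi\cdot\mathbf n$ becomes $\varphi_3|_{z=0}$. We write the resulting equation
as $\mathcal F(v,h;b)=0$. Its nonlinear part contains neither $b$ nor $g$, and
$\sigma$ enters that part only from third order on.

For $p=(\K,l)$ let $\|y\|_p=\|y'\|+(1+K+|l|^{1/2})\|y\|$. The bracket is
subadditive and $\sup|y|\le C\|y\|_p$. Therefore
\begin{equation}\label{alg}
\|y\tilde y\|_{p\pm\tilde p}\le C\|y\|_p\|\tilde y\|_{\tilde p},\qquad
K^{1/2}|y(0)|\le C\|y\|_p .
\end{equation}
Consider Fourier series for which $\sum_pe^{K+|l|}\,|y_p|$ is finite. We call
the space $\mathcal A$, $\mathcal A^*$, $\mathcal L^2$ or $\mathcal L^1$
according as $|y_p|$ is the norm $\|\cdot\|_p$, its dual norm on $H^1_0$, the
$L^2$ norm or the $L^1$ norm. By Eq.~(\ref{alg}), $\mathcal A$ is a Banach
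algebra and the other three spaces are modules over it. Moreover, the following
inclusions and maps are continuous:
\[
\mathcal L^2\cdot\mathcal L^2\subset\mathcal L^1\subset\mathcal A^*,\qquad
\nabla:\mathcal A\to\mathcal L^2,\qquad \nabla:\mathcal L^2\to\mathcal A^*,\qquad
\rho\,\partial_t:\mathcal A\to\mathcal A^* .
\]

Let $\mathcal X$ consist of real pairs $(v,h)$ such that $v\in\mathcal A^3$ is
solenoidal and zero on the plates, $h_{0,l}=0$, $\partial_th=v_3|_{z=0}$, and
$\sum e^{K+|l|}K^{3/2}|h_p|<\infty$. Let $\mathcal Y$ be the space of
restrictions of $(\mathcal A^*)^3$ to solenoidal test fields, with the dual norms
on $V_\K$.

The kinematic condition gives $|l|K^{1/2}|h_p|\le C\|v_p\|_p$. Hence
$\nabla\theta\in\mathcal A$ and $\partial_t\theta\in\mathcal L^2$. So $J^{-1}$
and $P$ are analytic functions of $h$ with values in $\mathcal A$, and every term
of Eq.~(\ref{flat}) is analytic with values in $\mathcal Y$. The same holds for
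the surface term. Indeed, $\nabla h$ lies in the algebra of sequences summable
with weight $e^{K+|l|}(1+K)^{1/2}$, and Eq.~(\ref{alg}) bounds the trace of
$\varphi$. Thus $\mathcal F:\mathcal X\to\mathcal Y$ is analytic near zero.

At $b=0$ its linearization is an isomorphism. Each mode of Eq.~(\ref{mode}) is
uniquely solvable, because $D_l\ne0$. The modes with $\K=0$ are coercive
diffusion problems. For $\K\neq0$ we need a uniform bound in terms of the dual
norm $\|F\|_*$. Testing with $v$ gives
\[
\dd[v]\le\|F\|_*\|v\|_p,\qquad
|l|\,\mm[v]\le\|F\|_*\|v\|_p+|l|c_K|h|^2 .
\]
If $|l|\ge K$, then $l^2|h|^2=|v_3(0)|^2\le C\dd[v]/K$. This bounds both
$|l|c_K|h|^2$ and $K^3|h|^2$ by $C\dd[v]$. If $|l|<K$, then
$\|v\|_p^2\le C\dd[v]$ directly. In that case we test also with a field having
$\varphi_3=\chi(Kz)$ and $\|\varphi\|_p\le CK^{1/2}$, which gives
$c_K|h|\le CK^{1/2}\|F\|_*$. In both cases
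\[
\|v\|_p+K^{3/2}|h|\le C\|F\|_* .
\]
The term proportional to $b$ has norm $O(1/K(K+|l|))$ on the mode $p$, so it is
compact. The linearization is therefore Fredholm of index zero for every $b$.

Now restrict to fields invariant under the rotations and reflections of the
star. Then $h_{\kk_j,l}$ does not depend on $j$, and
$h_{\K,-l}=\bar h_{\K,l}$. Let $b_0$ correspond to $a_0$. For
$\alpha\in\mathbb C$ we solve the bordered problem
\begin{equation}\label{border}
\mathcal F(v,h;b)=\sum_je^{i\kk_j\cdot\rr}
(\lambda e^{it}+\bar\lambda e^{-it})\,\varphi_3|_{z=0},\qquad h_{\kk_1,1}=\alpha
\end{equation}
for $(v,h)$ and $\lambda\in\mathbb C$. Its linearization at $b_0$ has index zero
and is injective. For $K>1$ injectivity is the nonresonance hypothesis. For
$K=1$ and even $l$ it is Eq.~(\ref{Hill}). For $K=1$ and odd $l$,
Eq.~(\ref{sol}) shows that $\alpha=0$ forces all $h_l$, and then $\lambda$, to
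vanish.

The implicit function theorem gives a unique small solution, real analytic in
$(\alpha,b)$. The shift $t\to t+\pi$ commutes with $\mathcal F$ and reverses
$\alpha$ and $\lambda$. By uniqueness $\lambda$ is odd in $\alpha$, and
Eq.~(\ref{rec}) gives
\[
\lambda=b\,(\alpha/G_1-\bar\alpha)+O(|\alpha|^3).
\]
Write $G_1=|G_1|e^{2i\psi}$ and $\alpha=e^{i\psi}(A+iB)$. Then
\[
e^{i\psi}\lambda/b=(|G_1|^{-1}-1)A+i(|G_1|^{-1}+1)B+O(|\alpha|^3).
\]
The imaginary part vanishes for a unique analytic $B(A,b)=O(A^3)$, odd in $A$.
The real part then reads
\begin{equation}\label{amp}
A\big[\,|G_1(b)|^{-1}-1+A^2R(A^2,b)\big]=0
\end{equation}
with $R$ analytic. At a crossing, the intermediate value theorem gives a root
$b(A)\to b_0$ for every small $A$. If the zero of $|G_1|-1$ is simple, this root
is unique and analytic in $A^2$.

With $\lambda=0$ we have solved Eq.~(\ref{NS}). Because of the exponential
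weight, $h$ is analytic and all derivatives of $v$ in $\rr$ and $t$ lie in
$H^1$. Regularity for the Stokes transmission problem then makes the flow smooth
in each liquid.

\subsection{The line and square states}

Expand the solution of Eq.~(\ref{border}), with $B=B(A,b)$, in the convergent
series $\sum A^n(v^{(n)},h^{(n)})$ at fixed $b$. The first order lives on the
star and has odd $l$. Order $n$ solves a linear problem that preserves $\K$ and
the parity of $l$. Its data are products of lower orders and, for odd $n$, a
term on the star. By induction,
\begin{equation}\label{rule}
(v,h)^{(n)}_{\K,l}\ne0\quad\Longrightarrow\quad
\K\text{ is a sum of $n$ star vectors and } l\equiv n\pmod 2 .
\end{equation}
For lines and squares such a sum has $n\equiv|\K|_*\pmod2$. All components with
$l\not\equiv|\K|_*$ therefore vanish exactly, and the others are
$O(A^{|\K|_*})$. This is Eq.~(\ref{scal}), with $C_{\K,l}=h^{(N)}_{\K,l}$
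evaluated at $b_0$.

\subsection{The hexagonal state}

In the hexagonal star each vector is the sum of its two neighbors. So $\K$ is a
sum of $|\K|_*$ star vectors and also of $|\K|_*+1$. Rule (\ref{rule}) again
gives Eq.~(\ref{scal}), now with both parities allowed. This completes (b).

These are upper bounds only. The next section shows that they are attained.

\section*{5. Pattern dynamics at high harmonics}

\subsection{Powers of the neutral mode}

We have $S^n_l=\sum\zeta_{l_1}\cdots\zeta_{l_n}$, summed over odd $l_i$ with
$\sum l_i=l$. Let $T^n_l$ be the sum of the moduli of these terms.

\medskip\noindent\textbf{Lemma 1.} \textit{Let $l\to+\infty$ with $l\equiv n$.
The terms with $\max|l_i-l/n|>l^{2/3}$ contribute $O(l^{-\infty})T_l^n$, even
after multiplication by a polynomial in the $l_i$. Moreover,}
\begin{equation}\label{S}
|S^n_l|/T^n_l\to1,\qquad b\,S^n_{l-2}/S^n_l\sim-M(l/n)^2 .
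\end{equation}

\noindent\textit{Proof.} By Eq.~(\ref{Dest}) and Cauchy's estimates, the second
difference of $\log\zeta_j$ for large odd $j$ is
\[
\log(G_{j+2}/G_j)=-4/j+O(j^{-3/2}).
\]
Let $j_0$ be an odd integer nearest to $l/n$. Subtract from $\log\zeta_j$ the
affine function that agrees with it at $j_0$ and $j_0+2$, and call the remainder
$R_j$. Since $\sum l_i$ is fixed, this divides all terms of $S_l^n$ by the same
factor. Summing the second differences gives
\[
\re R_j\le C-c_0(j-j_0)^2/(l+|j|)
\]
for all $j$ above a fixed bound. The estimate extends to the remaining $j$,
because $\zeta_j$ is bounded and the affine function has slope below $-1$ in its
real part. The most central term has $R_{l_i}=O(1/l)$, so the first claim
follows.

In the remaining terms $\im R_{l_i}=O(l^{4/3-3/2})\to0$. They have
asymptotically the same phase, which gives $|S^n_l|/T^n_l\to1$. Finally,
$S^n_{l-2}$ arises from $S^n_l$ by multiplying each term by
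$\zeta_{l_1-2}/\zeta_{l_1}$. This factor is polynomially bounded, and in the
central terms it is $1/G_{l_1}\sim-M(l/n)^2/b$. $\Box$

\subsection{Boundary layers}

Put $\delta=l^{-1/2}$, and let $r(z)$ be the distance from $z$ to
$\{-d_1,0,d_2\}$. Call a family of functions \textit{tame} if, in each layer,
\[
|\partial_z^jy|\le C_j(\delta+r)^{-j}\quad\text{for all } j\ge0 .
\]
Products of tame families are tame, and so is $\delta y'$. If $y$ and $w'$ are
tame and $w$ vanishes at the three planes, then $wy'$ is tame. A tame family
that converges pointwise converges in $L^2$, and locally with all derivatives.

\medskip\noindent\textbf{Lemma 2.} \textit{Fix $\K\ne0$. Let $F,\tilde F$ be tame
and $q$ bounded, and let $v\in V_\K$ satisfy}
\begin{equation}\label{BL}
i\,\mm(v,\varphi)+\delta^2\dd(v,\varphi)
=\int(F\cdot\bar\varphi+\delta\tilde F\cdot\bar\varphi')\,dz+q\,\bar\varphi_3(0)
\end{equation}
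\textit{for all $\varphi\in V_\K$. Then $v$ is tame as $\delta\to0$. If $F$ and
$q$ converge, then $v$ converges to the solution of Eq.~(\ref{BL}) with
$\delta=0$ in the $L^2$ closure of $V_\K$.}

\medskip\noindent\textit{Proof.} We have $v_3'=-i\K\cdot v_\parallel$. Testing
with $v$ therefore bounds $\|v\|+\delta\|v'\|$ and $\sup|v_3|$. Let $\Pi$ be the
pressure minus $\delta^2\eta v_3'$, and let $F^\circ=F-\delta\tilde F'$, which is
tame. In each layer
\begin{align*}
\Pi'&=F^\circ_3-(i\rho+\delta^2\eta K^2)v_3,\\
(i\rho+\delta^2\eta K^2)v_\parallel+\delta^2\eta\K(\K\cdot v_\parallel)
-\delta^2\eta v_\parallel''&=F^\circ_\parallel-i\K\Pi .
\end{align*}
The first equation bounds $\Pi'$. Testing the second with a fixed bump function
then bounds $\Pi$. So each component $y$ of $v_\parallel$, along or across $\K$,
solves
\[
\delta^2y''-\lambda^2y=R,\qquad \lambda^2=i\rho/\eta+O(\delta^2),\quad
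\re\lambda>0,
\]
with $R$ bounded. Convolution with the decaying fundamental solution gives a
particular solution with $y$ and $\delta y'$ bounded.

There remain four exponentials that decay away from the planes. They are fixed
by no slip, by continuity, and by the tangential stress condition, which
prescribes a bounded jump of $\delta\eta y'$. This linear system has an
invertible limit, since $\eta_1\lambda_1+\eta_2\lambda_2\neq0$. Hence $v$ is
bounded.

With $\ell=\delta+r(z)$ we have the local estimate
\[
|\partial^j_zy(z)|\le C_j\Big(\ell^{-j}\sup|y|
+\sum_{i\le j}\ell^{i-j}\sup|\partial_z^iR|\Big),
\]
where the suprema are over the points of the layer within $\ell/2$ of $z$. For
$r\le\delta$ it follows by rescaling the equation. For $r>\delta$ one cuts off
$R$ and convolves, which leaves a homogeneous solution with derivatives of size
$\delta^{-j}e^{-c_0\ell/\delta}$. Tame bounds on $j-1$ derivatives of
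$v_\parallel$ give such bounds on $j$ derivatives of $v_3$, $\Pi$ and $R$. By
induction $v$ is tame.

Every subsequence now has a convergent subsequence. Its limit solves
Eq.~(\ref{BL}) with $\delta=0$, and that solution is unique. $\Box$

\subsection{The Rayleigh--Taylor limit}

Call $(n,\K)$ \textit{leading} if $\K$ is a sum of $n$ star vectors and
$n\le|\K|_*+1$. By the triangle inequality for $|\cdot|_*$, the forcing of a
leading pair involves only leading pairs. These have $\K\ne0$. For $n\ge2$ they
are not affected by the bordering in Eq.~(\ref{border}), and
\begin{equation}\label{gap}
n^2M_K>M ,
\end{equation}
because $1\le K\le n$ and $K^2M_K$ is strictly increasing.

Put $s=il/n$. We show by induction on $n$ that, for leading pairs at $b=b_0$,
\begin{equation}\label{ind}
h^{(n)}_{\K,l}/S^n_l\to Q^{(n)}_\K,\qquad
v^{(n)}_{\K,l}/(sS^n_l)\ \text{ is tame and converges to a field } V^{(n)}_\K .
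\end{equation}
For $n=1$ this is Lemma~2 with $F=\tilde F=0$.

For $n\ge2$ the force in Eq.~(\ref{mode}) is a finite sum of convolutions of
factors of orders $n_i<n$ and frequencies $l_i$. Each factor is smooth in each
layer. By the induction hypothesis and conjugation, its derivatives are bounded
by $T^{n_i}_{l_i}$ times polynomials in $|l_i|$. By Lemma~1, only frequencies
$l_i=n_il/n+O(l^{2/3})$ matter. For these, a time derivative acts as
$n_is(1+o(1))$, and a velocity carries a factor $s(1+o(1))$. The products of the
$S^{n_i}_{l_i}$ sum to $S^n_l$, without cancellation by Eq.~(\ref{S}).

Divide the force by $s^2S^n_l$. Its three parts behave as follows.

\begin{itemize}
\item The inertial terms of Eq.~(\ref{flat}) carry two factors $s$. They are
tame, because $v_3-\partial_t\theta$ vanishes at the three planes and its $z$
derivative contains no $z$ derivative of $v_\parallel$. They converge to the same
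terms formed from the lower order $(V,Q)$ with time dependence $e^{n_i\tau}$.
\item The viscous terms carry one factor $s$ and at most one $z$ derivative of
$v$. They are $\delta$ times a tame family, paired with $\varphi$ or $\varphi'$.
\item The capillary terms are $O(l^{-2})$.
\end{itemize}

We have $W_{-il}\to W_\infty$ in $L^2$, and
$\delta^2\dd[W_{-il}]=\re Z(il)/l\to0$. Hence $f_l/(s^2S_l^n)$ converges. By
Eqs.~(\ref{sol}) and (\ref{S}), $x_l=h^{(n)}_{\K,l}/S^n_l$ satisfies
\[
x_l=\Big(\frac{M}{n^2M_K}+o(1)\Big)x_{l-2}+y_l
\]
with a convergent sequence $y_l$. By Eq.~(\ref{gap}), $x_l$ converges to some
number $Q$.

The bracket in Eq.~(\ref{mode}), divided by $s^2S^n_l$, then tends to $-MQ$.
Lemma~2 shows that the scaled velocity is tame and converges. Its limit
$V^{(n)}_\K$ satisfies
\[
n\,\mm(V^{(n)}_\K,\varphi)-MQ\,\bar\varphi_3(0)
=\text{inertial force of the lower orders},\qquad V^{(n)}_{\K,3}(0)=nQ .
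\]
These are the equations of order $n$ for the Rayleigh--Taylor problem in the
flattened coordinates. Their solution is smooth up to the boundary of each
layer, and it is unique by Eq.~(\ref{gap}).

In physical coordinates this formal solution is irrotational. Indeed, by the
vorticity equation, $n$ times the vorticity of order $n$ is a sum of products
that each contain a vorticity of lower order. Therefore $Q=Q^{(n)}_\K$. This
proves Eqs.~(\ref{ind}) and (\ref{law}).

\subsection{No limit vanishes identically}

The potentials of the Rayleigh--Taylor problem satisfy the kinematic conditions
and
\begin{equation}\label{Bern}
\rho_1\big(\partial_\tau\phi_1+\tfrac12|\nabla\phi_1|^2\big)
-\rho_2\big(\partial_\tau\phi_2+\tfrac12|\nabla\phi_2|^2\big)=Mh
\quad\text{at } z=h .
\end{equation}
The recursion for $Q^{(n)}_\K$ divides only by the positive numbers $n^2M_K-M$.
So $Q^{(n)}_\K$ is real analytic for $\rho_2/\rho_1\ge0$ and $d_1,d_2>0$. The
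zero set of a nonzero analytic function has measure zero, and there are
countably many leading pairs. To finish (c) it suffices to show that each
$Q^{(n)}_\K$ is positive for $\rho_2=0$ and small $d=d_1$.

Put $h=dH$ and scale $z$ by $d$. The Taylor coefficients of the scaled equations
are analytic in $d^2$. At $d=0$ the equations are
\[
\partial_\tau H+\nabla\cdot[(1+H)\nabla\phi]=0,\qquad
\partial_\tau\phi+\tfrac12|\nabla\phi|^2=H .
\]
Give each star vector its own amplitude. A coefficient then splits into a sum
over \textit{words}, that is, multisets of $n$ star vectors with sum $\K$. For a
given word, let $B$ be the coefficient of $\frac12|\nabla\phi|^2$ and
$i\mathbf W$ that of $H\nabla\phi$. At $d=0$,
\begin{equation}\label{SW}
H=n\phi+B,\qquad (n^2-K^2)H=n\,\K\cdot\mathbf W-K^2B .
\end{equation}
For $d>0$ the divisor $n^2-K^2$ becomes
\[
n^2-K\tanh Kd\,\coth d=n^2-K^2+\tfrac13K^2(K^2-1)d^2+O(d^4).
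\]
It is small exactly when all letters of the word are equal.

\textit{One letter $\kk$.} To leading order $\phi_n=H_n/n$, and
Eq.~(\ref{SW}) gives
\[
(n^2-1)H_n=\frac{9}{2d^2}\sum_{0<j<n}H_jH_{n-j}.
\]
Hence $H_n\sim n(3/4d^2)^{n-1}>0$.

By induction, a word with $n$ letters, $m$ of them distinct, has a coefficient
$O(d^{-2(n-m)})$. The leading contribution comes only from factorizations in
which no group of equal letters is split. It equals the product of the
one-letter coefficients times a multilinear coefficient $\hat H$. The latter is
found from Eq.~(\ref{SW}) by treating each group of $p$ letters $\kk$ as a free
wave with $H=1$, $\phi=1/p$ and $\nabla\phi=i\kk$.

A leading word contains no two opposite letters. Nor does it contain three
letters at mutual angles of $120^\circ$. Only two further cases occur.

\textit{Two letters}, with multiplicities $p,q$ and angle $\vartheta$. Here
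$B=-\cos\vartheta$, and $\mathbf W$ is the sum of the two letters. With $n=p+q$,
\begin{equation}\label{two}
\hat\phi=\frac{n(1+2\cos\vartheta)}{2pq(1-\cos\vartheta)},\qquad
\hat H=n\hat\phi-\cos\vartheta .
\end{equation}
For $\vartheta=60^\circ,90^\circ,120^\circ$ we obtain
$\hat H=2n^2/pq-\frac12$, $n^2/2pq$ and $\frac12$. All three are positive.

\textit{Three consecutive hexagonal letters} $\kk_0,\kk_1,\kk_2$, with
multiplicities $p,q,r$ and $\kk_0+\kk_2=\kk_1$. By Eq.~(\ref{two}),
$\hat\phi_{01}=2(p+q)/pq$, $\hat\phi_{12}=2(q+r)/qr$ and $\hat\phi_{02}=0$. Thus
\begin{align*}
B&=-\tfrac12\big[\hat\phi_{01}(q-p)+\hat\phi_{12}(q-r)\big],\\
\mathbf W&=\hat\phi_{01}\big[p\kk_1+q(\kk_1+\kk_2)\big]
+\hat\phi_{12}\big[r\kk_1+q(\kk_1+\kk_0)\big].
\end{align*}
We have $\K\cdot\kk_1=(n+q)/2$ and $\K\cdot(\kk_1+\kk_2)=3(q+r)/2$. So
Eq.~(\ref{SW}) becomes
\[
2(n^2-K^2)\hat H=\hat\phi_{01}\big[np(n+q)+3nq(q+r)+K^2(q-p)\big]
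+(p\leftrightarrow r).
\]
This is positive, because $K<n$.

Every leading word thus contributes a positive amount for small $d$, and the
words cannot cancel. This completes (c).

\subsection{The second order and the permanent deformation}

Let $\K$ be the sum of two star vectors at an angle $\vartheta\ne180^\circ$, so
that $K^2=2+2\cos\vartheta$. For each ordered pair, the kinematic condition gives
the second order potential of the lower layer at $z=0$ as
$K^{-1}\coth Kd_1\,(2Q-\frac12K^2\coth d_1)$. The quadratic terms of its
Bernoulli expression are $\frac12(3-\cos\vartheta\coth^2d_1)$. The upper layer
follows by reflection. Equation~(\ref{Bern}) yields
\begin{equation}\label{Q2}
Q^{(2)}_\K=\nu_\K\,\frac{\rho_1Y(d_1)-\rho_2Y(d_2)}{4M_K-M},\qquad
Y(d)=K\coth d\,\coth Kd+\frac{\cos\vartheta\coth^2d-3}{2},
\end{equation}
where $\nu_\K=1$ for $\vartheta=0$ and $\nu_\K=2$ otherwise. For the critical
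mode of the hexagons, $\vartheta=120^\circ$, this reads in dimensional form
\begin{equation}\label{Qhex}
Q^{(2)}_{\kk_j}=\frac k2\,
\frac{\rho_1(\coth^2kd_1-2)-\rho_2(\coth^2kd_2-2)}
{\rho_1\coth kd_1+\rho_2\coth kd_2}.
\end{equation}
Whenever the numerator is nonzero, hexagons have a harmonic component of exact
order $A^2$ at the critical wave number, whatever the viscosities.

The cell of \cite{Kityk} has $d_1=1.6$~mm and $d_2=8.4$~mm, and its critical
wavelength at 12~Hz is 13.2~mm \cite{PJT}. Then $\coth^2kd_1\approx2.4$ and
$\coth^2kd_2\approx1.0$, so both terms in the numerator of Eq.~(\ref{Qhex}) are
positive. For $\vartheta\le90^\circ$ the function $Y$ is decreasing, and
$Y(d_1)>0$ in this cell. All second order limits are therefore positive there.

We finally prove (d). Let $|\K|_*=2$, so that $K>1$. The second order force
$f_l=\bar f_{-l}$ is bounded. It is constant along a segment, since neither the
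neutral mode nor the quadratic part of $\mathcal F$ changes. Equations
(\ref{rec}) and (\ref{sol}) give
\begin{equation}\label{mean}
C_{\K,0}=\frac{f_0+2\,\re\Psi(c_K)}{c_K-2b\,\re G_2},\qquad
\Psi(c)=\sum_{j\ge1}G_2G_4\cdots G_{2j}\,f_{2j},
\end{equation}
where the $G_l$ belong to the wave number $K$.

Let $c$ be complex. Equation~(\ref{G}) becomes $|G_l|\le b/(\beta l+\im c)$. So
$\Psi$ is analytic for $\im c>-\beta$, bounded for $\im c\ge0$, and tends to zero
as $c\to i\infty$. Suppose that the numerator in Eq.~(\ref{mean}) has uncountably
many real zeros. Then it vanishes on the whole real axis. It is a bounded
harmonic function in the upper half plane, so it vanishes there as well. This
forces $\Psi\equiv0$ and $f_0=0$.

If $f_{2j}$ were the first nonzero coefficient, then $\Psi\sim(b/c)^jf_{2j}$ as
$c\to i\infty$, which is impossible. Hence all $f_l$ vanish, and so does
$h^{(2)}_\K$. By Eq.~(\ref{law}) this contradicts $Q^{(2)}_\K\ne0$. The theorem
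is proved.

\section*{6. Conclusion}

Lines, squares and hexagons exist as exact subharmonic solutions of the
two-liquid Navier--Stokes equations. Equation~(\ref{N}) gives the power with
which the harmonic and the subharmonic part of every spatial mode leave the flat
state, and for almost all parameters these powers are exact. The qualitative
findings of \cite{Kityk} correspond to the lowest entries of this table. Squares
have no harmonic component at the critical wave number, at any order. Hexagons
have one at order $A^2$, and their modes of length $\sqrt3k$ and $2k$ acquire
subharmonic components at order $A^3$. These terms belong to the convergent
weakly nonlinear series, so no resonance condition of that theory is violated.
The permanent deformation is of order $A^2$ and is given by Eq.~(\ref{mean}).

The results concern laterally periodic patterns of small amplitude. We have not
determined their stability or the direction of the bifurcation. The hexagons of
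\cite{Kityk} appear in a secondary transition, and we have not shown that they lie
on the continuation of our branch. Apart from the cases in (b) and (d), we have
not excluded the vanishing of an individual low temporal harmonic. Finally,
Eq.~(\ref{law}) is an asymptotic law, and whether it is approached at measurable
harmonics is a question for experiment or simulation.

\end{document}
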